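\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb,natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator*{\esssup}{esssup}
\newcommand{\dd}{{\rm d}}
\newcommand{\DD}{\,{\rm d}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\1}{\mathbf{1}}

\title{The Optimal Spectral Representation of a Max-Stable Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A max-stable process can be simulated exactly by drawing spectral functions
until no further one can contribute. Oesting, Schlather and Zhou asked which
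spectral representation minimizes the expected number of draws, and showed
that the normalized spectral representation solves a modified problem. We
solve the original problem. An optimal representation exists if and only if
the process is bounded. It is unique, does not depend on the initial
representation, and is normalized with respect to a weighted supremum. The
ordinary normalized representation needs at most the square of the optimal
number of draws, and this bound is sharp. For stationary processes on convex
bodies it is optimal up to a factor that depends only on the dimension. We
also simulate Brown--Resnick processes exactly with an expected number of
Gaussian vectors that is bounded in the number of sites.
\end{abstract}

\section{Introduction}

Max-stable processes are standard models for spatial extremes, and most of
their characteristics are accessible only by simulation. By \citet{haan84}
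and \citet{GHV90}, a sufficiently regular max-stable process $Z$ with standard
Fr\'echet margins on a compact metric space $K$ can be written as
\begin{equation} \label{eq:def}
  Z(y) = \max_{(t,f) \in \Pi} t f(y), \qquad y \in K.
\end{equation}
Here $\Pi$ is a Poisson point process with intensity $t^{-2}\DD t\,H(\dd f)$,
and the spectral measure $H$ lives on a set $\HH \subset [0,\infty)^K$ of
spectral functions and satisfies $\int f(y)\,H(\dd f)=1$ for all $y$.

One process has many such representations. Call a probability density $g$
with respect to $H$ \emph{admissible} if $g(f)>0$ for $H$-a.e.\
$f\not\equiv0$. Let $f_1,f_2,\ldots$ be independent with law $gH$, put
$W_i=f_i/g(f_i)$, and let $\Gamma_1<\Gamma_2<\ldots$ be the points of an
independent unit rate Poisson process on $(0,\infty)$. Then
\[
  Z^{(m)} = \max_{1\le i\le m} W_i/\Gamma_i
\]
increases to a process $Z^{(\infty)}$ with the law of $Z$
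\citep[Prop.~2.1]{OSZ13}. We call a generic copy $W$ of the $W_i$ the
\emph{spectral process} of $g$. Following \citet{schlather02}, one stops as
soon as no later term can change the maximum, that is, after
\begin{equation} \label{eq:stop}
  M_g=\min\Big\{m\ge1:\ \esssup_{f}\,\sup_{y\in K}
      \frac{f(y)}{g(f)Z^{(m)}(y)}\le\Gamma_{m+1}\Big\}
\end{equation}
steps. The essential supremum refers to $gH$, and $0/0=0$.
\citet{OSZ13,OSZ18} posed the problem of finding a density that attains
\begin{equation} \label{eq:problem}
  q=\inf_g Q_g, \qquad Q_g=\EE M_g .
\end{equation}

These authors solved a modification of \eqref{eq:problem}, in which
$Z^{(m)}(y)$ in \eqref{eq:stop} is replaced by a max-linear functional of
$Z^{(m)}$ that does not depend on $y$. They showed that the modified problem
is solvable if and only if $c=\int\sup_K f\,H(\dd f)<\infty$, and that its
unique solution is $g^*(f)=c^{-1}\sup_K f$ \citep[Thm.~3.4 and
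Cor.~3.5]{OSZ13}. The spectral process $F^*$ of $g^*$ has the constant
supremum $c$ and gives the \emph{normalized spectral representation}. In
Section~7 of that paper they left three questions open. Does $g^*$ solve
\eqref{eq:problem}? Is the solution of \eqref{eq:problem} unique? Does it
depend on the initial choice of $H$?

Later work has produced other exact algorithms for a finite set of sites
\citep{DM15,DEO16,LBDM19} and methods for sampling $F^*$ \citep{dFD18,OSS19};
see \citet{OS22} for a survey. To our knowledge, problem \eqref{eq:problem}
has remained unsolved.

A small example shows what form the solution takes. Let $K=\{y_1,y_2\}$,
$Z(y_1)=\eta_1$ and $Z(y_2)=\frac12\max\{\eta_1,\eta_2\}$, with independent
standard Fr\'echet variables $\eta_1,\eta_2$. Then $Q_{g^*}=2$. If the
spectral functions are normalized by $\max\{f(y_1)/\sqrt2,\,f(y_2)\}$ instead
of $\max\{f(y_1),f(y_2)\}$, the expected number of steps drops to
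$\sqrt2+\frac12$, and this is the minimum (Subsection~\ref{subsec:two}).

We show that a weighted normalization is always the answer. Problem
\eqref{eq:problem} is solvable if and only if $c<\infty$. Its solution is
unique and proportional to $\sup_y f(y)/b(y)$, where the weight $b$ solves a
convex problem that involves only the law of $Z$. The optimal spectral process
does not depend on $H$ (Theorem~\ref{thm:main}). In the continuous case we
give a necessary and sufficient condition for a given density to be optimal
(Theorem~\ref{thm:criterion}).

This allows us to measure the loss from using $g^*$. We always have
$Q_{g^*}\le q^2$, and $Q_{g^*}\le(1+\log N)\,q$ on $N$ sites. The first bound
is sharp and the second is asymptotically sharp. For stationary
sample-continuous processes on convex bodies in $\RR^d$,
\[
  Q_{g^*}\le e\,\big(1+d\log(d+1)\big)\,q ,
\]
and $Q_{g^*}/q\to1$ on growing domains under a weak mixing condition.
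Nevertheless, for the Smith process there is no interval on which $g^*$ is
optimal.

The paper has the following structure. Section~\ref{sec:weighted} introduces
weighted representations and computes $Q_g$. Section~\ref{sec:solution} solves
\eqref{eq:problem}, and Section~\ref{sec:evaluate} compares the solution with
$g^*$. Examples follow in Section~\ref{sec:examples}. In
Section~\ref{sec:BR} we turn to the cost of sampling for Brown--Resnick
processes, and reduce the bound $o(N^\varepsilon)$ of \citet{LBDM19} on the
expected number of Gaussian vectors to $O(1)$. Section~\ref{sec:discussion}
discusses what remains open.

\section{Weighted spectral representations} \label{sec:weighted}

Throughout, $H$ is $\sigma$-finite, the evaluations $f\mapsto f(y)$ are
measurable and, as in \citet{OSZ13}, $\inf_K Z>0$ a.s. We also need a
separability condition, which plays the role of Assumption~4.2 in that paper.

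\begin{assumption} \label{as:sep}
There is a countable set $K_0\subset K$ with the following property. If
$f,f_1,\ldots,f_m\in\HH$ and $a_0,\ldots,a_m\ge0$, and
$f\le\max\{a_0,a_1f_1,\ldots,a_mf_m\}$ on $K_0$, then the same inequality
holds on $K$.
\end{assumption}

The property is preserved when $K_0$ is enlarged. It holds if $K$ is
countable. It also holds if every $f\in\HH$ is upper semi-continuous and is
the upper semi-continuous hull of its restriction to a dense set $K_0$.

We speak of the \emph{continuous case} if $\HH\subset C(K)$ and $c<\infty$,
and then take $K_0$ dense. In this case $Z$ is continuous and strictly
positive. Conversely, every sample-continuous $Z$ has such a representation
\citep{GHV90}. Finite sets $K$ are included.

A \emph{weight} is a function $b:K_0\to(0,\infty)$. We put
$\|f\|_b=\sup_{K_0}f/b$ and
\[
  V(b)=\int\|f\|_b\,H(\dd f)=-\log\PP(Z\le b\text{ on }K_0),
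  \qquad U(b)=\EE\sup_{y\in K_0}\frac{b(y)}{Z(y)} .
\]
Both functionals depend only on the law of $Z$. We have $V(\1)=c$, and we
write $\rho=U(\1)$. If $V(b)<\infty$, then
\[
  g_b(f)=\|f\|_b/V(b)
\]
is admissible, and its spectral process satisfies $\|W\|_b=V(b)$ a.s. In
particular, $g_{\1}=g^*$.

In the other direction, an admissible $g$ has the \emph{envelope}
$b_g(y)=\esssup W(y)$. It takes values in $[1,\infty]$, because $\EE W(y)=1$.
By Assumption~\ref{as:sep}, the condition in \eqref{eq:stop} says that
$b_g\le\Gamma_{m+1}Z^{(m)}$ on $K_0$. Hence $Q_g=\infty$ unless $b_g$ is a
weight.

The next lemma is a version of Proposition~4.8 in \citet{OSZ13}; see also
\citet{OS22} for constant $b$. We include a short proof in our setting.

\begin{lemma} \label{lem:cost}
Let $b\ge b_g$ be a weight, and let $M$ be the first $m\ge1$ such that
$b\le\Gamma_{m+1}Z^{(m)}$ on $K_0$. Then $Z^{(M)}=Z^{(\infty)}$ a.s.\ and
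$\EE M=U(b)$. In particular, $Q_g=U(b_g)$.
\end{lemma}
\begin{proof}
Almost surely $W_i\le b$ on $K_0$ for all $i$, which together with
Assumption~\ref{as:sep} gives the first claim. Put $h(z)=\sup_{K_0}b/z$ and
$Z_s=\max\{W_i/\Gamma_i:\Gamma_i<s\}$, where $\max\emptyset=0$.

Fix $s>0$ and let $\Gamma'$ be the first point beyond $s$. If
$h(Z^{(\infty)})\le s$, then all terms with $\Gamma_i>s$ are at most
$b/\Gamma'<b/s\le Z^{(\infty)}$ on $K_0$, so that $Z_s=Z^{(\infty)}$ there
a.s. Since $Z_s\le Z^{(\infty)}$, the events $\{h(Z_s)\le s\}$ and
$\{h(Z^{(\infty)})\le s\}$ therefore agree a.s. By monotonicity,
$M=\sum_{i\ge1}\1\{h(Z_{\Gamma_i})>\Gamma_i\}$. Mecke's formula now yields
\[
  \EE M=\int_0^\infty\PP(h(Z_s)>s)\DD s
       =\int_0^\infty\PP(h(Z)>s)\DD s=U(b). \qedhere
\]
\end{proof}

\begin{remark}
No exact stopping rule is faster than \eqref{eq:stop}. Indeed, let $M'$ be a
finite stopping time for the $\sigma$-algebras
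$\mathcal F_m=\sigma(\Gamma_1,\ldots,\Gamma_{m+1},W_1,\ldots,W_m)$ with
$Z^{(M')}=Z^{(\infty)}$ a.s. Then $W_{M'+1}$ is a copy of $W$ that is
independent of $\mathcal F_{M'}$ and bounded by $\Gamma_{M'+1}Z^{(M')}$.
Hence $M'\ge M_g$ a.s.
\end{remark}

The finiteness of $\rho$ is known for sample-continuous processes
\citep{DEM12} and under a local condition on $H$ \citep[Rem.~3.1]{OSZ13}. In
fact it follows from $\inf_KZ>0$ alone. The reason is that $\sup 1/Z$ is ``new
better than used'' in the sense of reliability theory \citep{BP75}.

\begin{lemma} \label{lem:tail}
We have $\rho<\infty$, and
$\EE(\sup_{K_0}1/Z-s)_+\le\rho\,e^{-s/\rho}$ for all $s\ge0$.
\end{lemma}
\begin{proof}
Let $\bar F(s)=\PP(\sup_{K_0}1/Z>s)=\PP(\inf_{K_0}sZ<1)$. By max-stability,
$(s+t)Z$ has the law of $\max\{sZ',tZ''\}$ for independent copies $Z',Z''$ of
$Z$. Hence $\bar F(s+t)\le\bar F(s)\bar F(t)$. As $\bar F(s)<1$ for some $s$,
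the tail $\bar F$ decays geometrically and $\rho<\infty$. Further,
$\Psi(s)=\int_s^\infty\bar F$ satisfies $\Psi(0)=\rho$ and
$\Psi\le\rho\bar F=-\rho\Psi'$ a.e., which gives the bound.
\end{proof}

\section{The solution of the optimization problem} \label{sec:solution}

\subsection{Existence and uniqueness}

\begin{theorem} \label{thm:main}
We have
\begin{equation} \label{eq:dual}
  q=\inf_b\,U(b)V(b),
\end{equation}
where $b$ ranges over all weights, and $q<\infty$ if and only if $c<\infty$.
In that case the following statements hold.
\begin{enumerate}
\item The infimum in \eqref{eq:dual} is attained. Problem \eqref{eq:problem}
has an $H$-a.e.\ unique solution $g^\circ$, and $g^\circ=g_b$ for every
minimizer $b$ of \eqref{eq:dual}.
\item The envelope $b^\circ$ of $g^\circ$ is a minimizer of \eqref{eq:dual},
with $V(b^\circ)=1$ and $1\le b^\circ\le q$.
\item Every admissible $g$ satisfies
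\begin{equation} \label{eq:KL}
  Q_g\ge q\,\exp\Big(\int g^\circ\log\frac{g^\circ}{g}\DD H\Big).
\end{equation}
\item The value $q$ and the finite-dimensional distributions of the spectral
process $W^\circ$ of $g^\circ$ depend only on the law of $Z$, and not on
$(\HH,H)$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $V(b)<\infty$, the envelope of $g_b$ is at most $V(b)\,b$. Thus, by
Lemma~\ref{lem:cost},
\begin{equation} \label{eq:one}
  Q_{g_b}\le U(b)V(b).
\end{equation}
Conversely, let $Q_g<\infty$. Then $b_g$ is a weight, and admissibility gives
\begin{equation} \label{eq:two}
  \|f\|_{b_g}\le g(f)\quad\text{for $H$-a.e.\ } f .
\end{equation}
Hence $V(b_g)\le1$ and $U(b_g)V(b_g)\le Q_g$. This proves \eqref{eq:dual}.

The product $UV$ does not change when $b$ is multiplied by a constant, so we
may restrict \eqref{eq:dual} to weights with $V(b)=1$. For each $y\in K_0$ we
have $V(b)\ge1/b(y)$ and $U(b)\ge b(y)\,\EE Z(y)^{-1}=b(y)$. Therefore
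\begin{equation} \label{eq:box}
  V(b)=1\quad\Longrightarrow\quad 1\le b\le U(b).
\end{equation}
For such $b$, the lower bound gives $\rho\le U(b)$, and the upper bound gives
$c\le U(b)V(b)=U(b)$. So $q\ge\max\{c,\rho\}$. If $c<\infty$, then
\eqref{eq:one} with $b=\1$ completes this to
\begin{equation} \label{eq:sandwich}
  \max\{c,\rho\}\le q\le Q_{g^*}\le c\rho .
\end{equation}
By Lemma~\ref{lem:tail}, $q$ is finite if and only if $c$ is.

Let $c<\infty$, and take weights $b_n$ with $V(b_n)=1$ and $U(b_n)\to q$. By
\eqref{eq:box} and a diagonal argument, a subsequence converges pointwise on
$K_0$ to a weight $b$. Suprema are lower semi-continuous under pointwise
convergence, so Fatou's lemma gives $V(b)\le1$ and $U(b)\le q$. By
\eqref{eq:dual}, both are equalities. Put $g^\circ=g_b=\|\cdot\|_b$. Then
$Q_{g^\circ}=q$ by \eqref{eq:one}.

Next, we prove \eqref{eq:KL}. Let $Q_g<\infty$ and $0<s<1$, and consider the
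weight $b_s=b^{1-s}b_g^{\,s}$. By \eqref{eq:two},
$\|f\|_{b_s}\le g^\circ(f)^{1-s}g(f)^s$ a.e., and by H\"older's inequality,
$U(b_s)\le q^{1-s}Q_g^s$. Inserting both bounds into $q\le U(b_s)V(b_s)$, we
obtain
\[
  \frac q{Q_g}\le\Big(\int_{\{g^\circ>0\}}
     \Big(\frac g{g^\circ}\Big)^s g^\circ\DD H\Big)^{1/s}.
\]
As $s\downarrow0$, the right-hand side tends to the geometric mean of
$g/g^\circ$ under $g^\circ H$, which yields \eqref{eq:KL}.

The relative entropy in \eqref{eq:KL} is positive unless $g=g^\circ$ a.e., so
the solution is unique. Together with \eqref{eq:one}, this proves the first
statement. The second follows from
$q\le U(b^\circ)V(b^\circ)=qV(b^\circ)\le q$ and \eqref{eq:box}.

For the last statement, consider two representations of $Z$. Choose a set
$K_0$ that serves both and contains a given finite set of sites. This does not
affect $Q_g$. The functionals $U$ and $V$ are the same for both
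representations, hence so is $q$, and there is a common minimizer $b$ with
$V(b)=1$. Let $\nu$ be the image of $t^{-2}\DD t\,H(\dd f)$ under
$(t,f)\mapsto tf|_{K_0}$, restricted to the non-zero functions. This is the
exponent measure of $Z|_{K_0}$, and it is determined by the finite-dimensional
distributions of $Z$ \citep[cf.][Ch.~5]{resnick87}. For measurable
$E\subset[0,\infty)^{K_0}$,
\[
  \PP(W^\circ|_{K_0}\in E)
  =\int\1_E\Big(\frac{f|_{K_0}}{\|f\|_b}\Big)\|f\|_b\,H(\dd f)
  =\nu\Big\{w:\ \|w\|_b>1,\ \frac w{\|w\|_b}\in E\Big\},
\]
and the right-hand side does not involve $H$.
\end{proof}

\begin{remark}
Any representation $\max_iW_i/\Gamma_i$ of $Z$ by i.i.d.\ processes is the
case $g\equiv1$ with $H$ the law of $W_1$. So $W^\circ$ is the unique optimum
among all such representations that meet our standing assumptions.

By H\"older's inequality, $u\mapsto\log U(e^u)+\log V(e^u)$ is convex. On $N$
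sites, \eqref{eq:dual} is thus a convex program in $N-1$ variables. The
modified problem of \citet{OSZ13} amounts to replacing $U(b)$ in
\eqref{eq:dual} by a multiple of $\sup b$, which is why it leads to a constant
weight.
\end{remark}

\subsection{A criterion for optimality}

In this subsection we are in the continuous case. Let $Q_g<\infty$, and let
$\mathcal S\subset C(K)$ be the support of the law of $W$. The envelope
$b(y)=b_g(y)=\sup_{w\in\mathcal S}w(y)$ is lower semi-continuous on $K$, and
$1\le b\le Q_g$. On the Polish space $C_+$ of strictly positive continuous
functions, $h(z)=\sup_Kb/z=\sup_{K_0}b/z$ is continuous, and $\EE h(Z)=Q_g$.
Let $\hat Z$ be a process with the tilted law
\[
  \PP(\hat Z\in\dd z)=Q_g^{-1}\,h(z)\,\PP(Z\in\dd z).
\]
The following result says that, under the optimal density, the site where $W$
touches its envelope is distributed like the site that decides when the
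algorithm stops.

\begin{theorem} \label{thm:criterion}
The density $g$ solves \eqref{eq:problem} if and only if $W$, $\hat Z$ and a
random site $Y\in K$ can be defined on one probability space such that
\begin{equation} \label{eq:criterion}
  W(Y)=b(Y)\quad\text{and}\quad
  \frac{b(Y)}{\hat Z(Y)}=\sup_{y\in K}\frac{b(y)}{\hat Z(y)}\qquad\text{a.s.}
\end{equation}
\end{theorem}

\begin{proof}
Put $k(w,z)=\max_Kw/z$, so that $k(w,z)\le h(z)$ on $\mathcal S\times C_+$.
Condition \eqref{eq:criterion} implies $k(W,\hat Z)=h(\hat Z)$ a.s.
Conversely, this identity implies \eqref{eq:criterion} if $Y$ is a measurable
maximizer of $W/\hat Z$. For a weight $b'$ write $h'(z)=\sup_{K_0}b'/z$, and
note that
\begin{equation} \label{eq:means}
  V(b')=\EE\|W\|_{b'},\qquad U(b')=Q_g\,\EE\frac{h'(\hat Z)}{h(\hat Z)} .
\end{equation}

Suppose that a coupling with $k(W,\hat Z)=h(\hat Z)$ exists. Since
$k(w,z)\le\|w\|_{b'}h'(z)$, we have $\|W\|_{b'}\,h'(\hat Z)/h(\hat Z)\ge1$
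a.s. The Cauchy--Schwarz inequality and \eqref{eq:means} give
$U(b')V(b')\ge Q_g$ for every $b'$. Hence $g$ is optimal.

Now suppose that there is no such coupling. The function $\ell=1-k/h$ on
$\mathcal S\times C_+$ is continuous with values in $[0,1]$. By Kantorovich
duality \citep[Thm.~5.10]{villani09}, the minimum of $\EE\ell(W,\hat Z)$ over
all couplings is attained, and it equals the supremum of
$\EE\psi_1(W)+\EE\psi_2(\hat Z)$ over bounded continuous $\psi_1,\psi_2$ with
$\psi_1(w)+\psi_2(z)\le\ell(w,z)$. The minimum is positive, so we can fix such
a pair with $\EE\psi_1(W)+\EE\psi_2(\hat Z)>0$. For $0<\varepsilon<1$,
\[
  \frac{k(w,z)}{h(z)}=1-\ell(w,z)\le e^{-\varepsilon\ell(w,z)}
  \le e^{-\varepsilon\psi_1(w)-\varepsilon\psi_2(z)} .
\]
Hence the weight $b'(y)=\sup_{w\in\mathcal S}w(y)e^{\varepsilon\psi_1(w)}$
satisfies $\|w\|_{b'}\le e^{-\varepsilon\psi_1(w)}$ and
$h'(z)\le h(z)e^{-\varepsilon\psi_2(z)}$. By \eqref{eq:means},
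\[
  U(b')V(b')\le Q_g\;\EE e^{-\varepsilon\psi_1(W)}\;
  \EE e^{-\varepsilon\psi_2(\hat Z)},
\]
which is smaller than $Q_g$ for small $\varepsilon$. So $g$ is not optimal.
\end{proof}

The minimization of a product of two integrals under a constraint
$k(w,z)\le g(w)h(z)$ is familiar from unbalanced optimal transport
\citep[cf.][]{LMS18}, and \eqref{eq:criterion} is the corresponding
complementary slackness condition.

\begin{corollary} \label{coro:normalized}
In the continuous case the following statements hold.
\begin{enumerate}
\item Suppose that the envelope of $g^*$ is constant. Then $Q_{g^*}=c\rho$,
and $\hat Z$ has the law $(\rho\min_Kz)^{-1}\PP(Z\in\dd z)$. The density $g^*$
is optimal if and only if a maximizer of $F^*$ and a minimizer of $\hat Z$ can
be chosen, possibly at random, so as to have the same distribution.
\item If the homeomorphisms of $K$ that preserve the law of $Z$ act
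transitively on $K$, then $g^*$ is optimal.
\end{enumerate}
\end{corollary}
\begin{proof}
A constant envelope of $g^*$ must equal $c$. The first part is then
Theorem~\ref{thm:criterion}, where the coupling is obtained by making $F^*$
and $\hat Z$ conditionally independent given the common site.

For the second part, let $\sigma$ be a homeomorphism that preserves the law of
$Z$. Then $W^\circ\circ\sigma$ is a spectral process for $Z$ with expected
stopping time $q$. By Theorem~\ref{thm:main} it has the law of $W^\circ$, so
$b^\circ\circ\sigma=b^\circ$. Hence $b^\circ$ is constant and $g^\circ=g^*$.
\end{proof}

The second part covers, for instance, stationary processes on a torus,
isotropic processes on a sphere and exchangeable vectors.

\section{Evaluating the normalized spectral representation}
\label{sec:evaluate}

\subsection{General processes}

\begin{proposition} \label{prop:worst}
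Let $c<\infty$.
\begin{enumerate}
\item We have $Q_{g^*}\le q\min\{c,\rho\}\le q^2$. For every real $n>1$, the
supremum of $Q_{g^*}$ over all processes on finite sets with $q\le n$ equals
$n^2$.
\item If $|K|=N$, then $Q_{g^*}\le(1+\log N)\,q$. The supremum of $Q_{g^*}/q$
over all processes on $N$ sites is $(1+o(1))\log N$ as $N\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
The upper bounds follow from \eqref{eq:sandwich}, since on $N$ sites
$\rho\le\int_0^\infty\min\{1,Ne^{-s}\}\DD s=1+\log N$.

To see that the first bound is sharp, let $K$ be the disjoint union of sets
$K'$ and $K''$ with $N$ points each, and let $0<\delta<1$. Let $H$ be the law
of a vector with independent components such that
\[
  f(y)=\begin{cases}\alpha&\text{w.p.\ }1-\delta\\
       \alpha/n&\text{w.p.\ }\delta\end{cases}\quad(y\in K'),\qquad
  f(y)=\begin{cases}\beta&\text{w.p.\ }1-\delta\\
       \beta n&\text{w.p.\ }\delta\end{cases}\quad(y\in K''),
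\]
where $\alpha\ge1\ge\beta$ are chosen to make all means equal to one. For
$g\equiv1$ we have $W_1\ge b_g/n$, so $\sup b_g/Z^{(\infty)}\le n\Gamma_1$.
Hence $q\le n$.

Each $y\in K'$ maximizes $f$ with positive probability. So the envelope of
$g^*$ equals $c$ on $K'$, and $Q_{g^*}\ge c\,\EE\max_{K'}1/Z$. Let
$N\to\infty$. Then $\liminf c\ge\beta n$. Moreover, in the representation with
$g\equiv1$, the probability tends to one that some $y\in K'$ has
$f_i(y)=\alpha/n$ for all $i$ with $\Gamma_i\le n\Gamma_1$. At such a site,
$1/Z^{(\infty)}(y)=n\Gamma_1/\alpha$. By Fatou's lemma,
$\liminf Q_{g^*}\ge n^2\beta/\alpha$, and $\beta/\alpha\to1$ as $\delta\to0$.

For the second bound, put $\delta=1/\log N$ and split $K$ into $K'$ and $K''$
with $|K'|=\lfloor\delta^4N\rfloor$. With independent standard Fr\'echet
variables $\eta_0$ and $\eta_y$, let $Z(y)=\eta_y$ on $K'$ and
$Z(y)=\max\{(1-\delta)\eta_0,\delta\eta_y\}$ on $K''$. Every site carries a
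spectral function that vanishes elsewhere, so the envelope of $g^*$ is
constant and
\[
  Q_{g^*}=c\rho\ge\delta|K''|\log|K'|=(1+o(1))\,\delta N\log N .
\]
The weight $b=\delta^2\1_{K'}+\1_{K''}$ has $V(b)\le\delta^2N+1+\delta N$ and
$U(b)\le\delta^2(1+\log N)+(1-\delta)^{-1}$. Hence $q\le(1+o(1))\,\delta N$.
\end{proof}

\subsection{Stationary processes}

In the examples above, one part of $K$ makes $c$ large and another part makes
$\rho$ large. For stationary processes on convex sets this can happen only to
a limited extent. Let $Z$ be stationary and sample-continuous on $\RR^d$, and
write $c(K)$, $\rho(K)$, $q(K)$ and $Q_{g^*}(K)$ for the quantities that
belong to its restriction to a compact set $K$.

\begin{lemma} \label{lem:convolution}
If $K_1,K_2,K$ are non-empty compact sets with $K_1+K_2\subset K$, then
$q(K)\ge c(K_1)\,\rho(K_2)$.
\end{lemma}
\begin{proof}
By monotone convergence we may assume that $K_1$ and $K_2$ are finite, and we
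choose $K_0\supset K_1+K_2$. Let $\mu_1$ be the law of a maximizer of the
normalized spectral process of $Z|_{K_1}$. Let $\mu_2$ be the law of a
minimizer of $Z|_{K_2}$ under the measure
$\rho(K_2)^{-1}\max_{K_2}(1/Z)\DD\PP$.

Let $b$ be a weight on $K_0$. For $x_2\in K_2$, restrict the supremum in
$V(b)$ to $K_1+x_2$, shift back to $K_1$ by stationarity, and keep only the
value at the maximizer. Treat $U(b)$ in the same way on $x_1+K_2$, for
$x_1\in K_1$. This gives
\[
  V(b)\ge c(K_1)\sum_{x\in K_1}\frac{\mu_1(x)}{b(x+x_2)},\qquad
  U(b)\ge\rho(K_2)\sum_{x\in K_2}\mu_2(x)\,b(x_1+x).
\]
Average the first inequality with respect to $\mu_2$ and the second with
respect to $\mu_1$. Both averages involve the same probability measure
$\mu=\mu_1*\mu_2$, so the Cauchy--Schwarz inequality yields
\[
  U(b)V(b)\ge c(K_1)\rho(K_2)\int b\DD\mu\int b^{-1}\DD\mu
  \ge c(K_1)\rho(K_2). \qedhere
\]
\end{proof}

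To use this with $K=(1-\lambda)K+\lambda K$, we need to know how $c$ and
$\rho$ behave under dilation. We rely on the inequality
\begin{equation} \label{eq:parallel}
  |E+\lambda K|\ge\lambda^d\,|E+K|,\qquad0<\lambda<1,
\end{equation}
for the volume of the sum of a compact set $E$ and a convex body $K$ in
$\RR^d$; see \citet{stacho76} and \citet[Prop.~2.1]{FM14}. It extends to open
sets $E$ by approximation from inside.

\begin{lemma} \label{lem:dilation}
For a convex body $K\subset\RR^d$ and $0<\lambda<1$,
\[
  c(\lambda K)\ge\lambda^d\,c(K)\qquad\text{and}\qquad
  \rho(K)\le\big(1+d\log(1/\lambda)\big)\,\rho(\lambda K).
\]
\end{lemma}
\begin{proof}
We first show that every stationary, continuous process $X\ge0$ satisfies
\begin{equation} \label{eq:supdil}
  \EE\sup_{\lambda K}X\ge\lambda^d\,\EE\sup_KX .
\end{equation}
Let $\BB_R$ be the open ball of radius $R$ around the origin, and put
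$X_R=X\1_{\BB_R}$. For a compact set $D\subset\BB_r$, consider
\[
  I_R(D)=\EE\int_{\RR^d}\sup_{y\in D}X_R(x+y)\DD x
        =\EE\int_0^\infty\big|\{X_R>s\}+(-D)\big|\DD s .
\]
The second expression and \eqref{eq:parallel} give
$I_R(\lambda K)\ge\lambda^dI_R(K)$. By stationarity, the first expression lies
between $|\BB_{R-r}|\,\EE\sup_DX$ and $|\BB_{R+r}|\,\EE\sup_DX$. Letting
$R\to\infty$ proves \eqref{eq:supdil}.

For $0<p<1$ we have $\EE\sup_KZ^p=c(K)^p\,\EE Z(0)^p<\infty$. Thus
\eqref{eq:supdil} with $X=Z^p$ and $p\uparrow1$ gives the first claim. With
$X=(1/Z-s)_+$ and Lemma~\ref{lem:tail}, we get
\[
  \rho(K)\le s+\EE\sup_K(1/Z-s)_+
  \le s+\lambda^{-d}\rho(\lambda K)\,e^{-s/\rho(\lambda K)} .
\]
The choice $s=d\,\rho(\lambda K)\log(1/\lambda)$ gives the second claim.
\end{proof}

Put $\kappa(K)=c(K)\rho(K)/q(K)$, so that $1\le Q_{g^*}(K)/q(K)\le\kappa(K)$.
Let $\chi(x)=2-c(\{0,x\})$ denote the tail correlation function of $Z$.

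\begin{theorem} \label{thm:stationary}
Let $Z$ be stationary and sample-continuous on $\RR^d$, and let $K$ be a
convex body.
\begin{enumerate}
\item We have $\kappa(K)\le e\,(1+d\log(d+1))$.
\item As $R\to\infty$,
\[
  \frac1{\log R}\int_1^R\log\kappa(rK)\,\frac{\dd r}r\longrightarrow0 .
\]
\item If $\chi(x)\log\|x\|\to0$ as $\|x\|\to\infty$, then
\[
  q(RK)\sim Q_{g^*}(RK)\sim d\,c(RK)\log R,\qquad R\to\infty .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:convolution} and~\ref{lem:dilation},
$q(K)\ge c((1-\lambda)K)\rho(\lambda K)\ge(1-\lambda)^dc(K)\rho(\lambda K)$,
that is,
\begin{equation} \label{eq:kappa}
  \kappa(K)\le(1-\lambda)^{-d}\,\frac{\rho(K)}{\rho(\lambda K)} .
\end{equation}
The first statement follows from Lemma~\ref{lem:dilation} with
$\lambda=1/(d+1)$.

For the second, we may assume $0\in K$, so that $c$, $\rho$ and $q$ are
monotone under dilation. The function $\Lambda(t)=\log\rho(e^tK)$ is
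non-negative and non-decreasing, and $\Lambda(t)\le\Lambda(0)+\log(1+dt)$ for
$t\ge0$ by Lemma~\ref{lem:dilation}. With $\lambda=e^{-a}$, inequality
\eqref{eq:kappa} gives
\[
  \frac1\tau\int_0^\tau\log\kappa(e^tK)\DD t
  \le-d\log(1-e^{-a})+\frac{a\,\Lambda(\tau)}\tau .
\]
Let $\tau\to\infty$ and then $a\to\infty$.

For the third statement, it suffices to show that $\rho(RK)\sim d\log R$. For
then \eqref{eq:kappa} gives $\limsup_R\kappa(RK)\le(1-\lambda)^{-d}$ for every
$\lambda$.

Let $D$ be a small cube around the origin and $\theta=\int\inf_Df\,H(\dd f)$,
which tends to one as $D$ shrinks. Then $\PP(\sup_D1/Z>s)\le e^{-\theta s}$.
Covering $RK$ by $O(R^d)$ translates of $D$, we obtain
$\rho(RK)\le(d\log R+O(1))/\theta$. This is the upper bound.

The lower bound is a second moment argument under a condition of the type
introduced by \citet{berman64}. Fix $0<\varepsilon<1$, and choose
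$n\asymp R^{d(1-\varepsilon)}$ points in $RK$ with mutual distances at least
$R^\varepsilon$. Put $s=(1-\varepsilon)\log n$, and let $J$ count the chosen
points $y$ with $Z(y)<1/s$. Then $\EE J=n^\varepsilon\to\infty$. Two points
$x\ne y$ are both counted with probability $e^{-2s+s\chi(x-y)}$, and
$s\chi(x-y)\to0$ uniformly. Hence $\EE J^2\sim(\EE J)^2$ and $\PP(J>0)\to1$.
It follows that $\rho(RK)\ge(1-o(1))(1-\varepsilon)^2d\log R$.
\end{proof}

The mixing condition holds for the Smith process and for Brown--Resnick
processes with a power variogram, for which $\chi$ decays faster than any
power. Without it, the second statement still shows that $Q_{g^*}/q\to1$ along
a set of scales of logarithmic density one. Subsection~\ref{subsec:scales}
shows that exceptional scales can occur.

\section{Examples} \label{sec:examples}

\subsection{Two sites} \label{subsec:two}

Let $K=\{y_1,y_2\}$, and let
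$A(t)=\int\max\{(1-t)f(y_1),\,tf(y_2)\}\,H(\dd f)$ be the Pickands dependence
function. For $b=(t,1-t)$ we have $V(b)=A(t)/(t(1-t))$. The variable
$\min_ib(y_i)/Z(y_i)$ is exponential with rate $V(b)$, so $U(b)=1-1/V(b)$.
Hence
\[
  q=\min_{0<t<1}\frac{A(t)}{t(1-t)}-1 .
\]
As $f(y_1)$ and $f(y_2)$ have the same integral, each site maximizes $F^*$
with positive probability. So $Q_{g^*}=c\rho=4A(1/2)-1$. The function $A$ is
convex and $t(1-t)$ has a smooth maximum at $1/2$. Thus $g^*$ is optimal if
and only if $A$ attains its minimum at $1/2$. In the example of the
introduction, $A(t)=\max\{1-t/2,\,t\}$, and the optimal value of $t$ is
$2-\sqrt2$.

\subsection{The Smith process on an interval} \label{subsec:smith}

The process of \citet{smith90} on $\RR$ has the spectral functions
$\varphi(\cdot-x)$, where $\varphi$ is the standard normal density and the
center $x$ follows Lebesgue measure. Substituting $u=t\varphi(x)$, we can
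write
\[
  Z(y)=\max_{(u,x)}\,u\,e^{xy-y^2/2},
\]
where the points $(u,x)$ form a Poisson process with intensity
$u^{-2}\DD u\,\varphi(x)\DD x$. Let $\xi$ be the center of the point with the
largest $u$. It is standard normal and independent of $Z(0)$ and of the other
points. Moreover,
\begin{equation} \label{eq:local}
  Z(y)\ge Z(0)\,e^{\xi y-y^2/2},
\end{equation}
and a.s.\ equality holds in a neighborhood of $0$.

\begin{proposition} \label{prop:smith}
For the Smith process on $K=[0,L]$, the normalized spectral representation is
not optimal for any $L>0$.
\end{proposition}

\begin{proof}
The function $\varphi(\cdot-x)$ is maximal on $K$ exactly at the point of $K$
closest to $x$. Hence the envelope of $g^*$ is constant, and the maximizer of
$F^*$ has a law $\mu$ with
\begin{equation} \label{eq:mu}
  \mu(\{0\})=\frac1{2c},\qquad
  \mu((0,\varepsilon])=\frac{\varepsilon\varphi(0)}c,\quad0<\varepsilon<L .
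\end{equation}
Suppose that $g^*$ is optimal. By Corollary~\ref{coro:normalized}, some
minimizer of $\hat Z$ has the law $\mu$. Put $X=1/Z$ and
$\mathcal E=\{Z\ge Z(0)\text{ on }K\}$. Then
\begin{equation} \label{eq:atom}
  \rho\,\mu(\{0\})\le\EE[X(0);\mathcal E].
\end{equation}

On $\mathcal E$ we have $\xi>0$ a.s., so $Z$ takes values below $Z(0)$ in
$[-\varepsilon,0)$. Hence, on $\mathcal E$, all minimizers of $Z$ over
$[-\varepsilon,L-\varepsilon]$ lie in $[-\varepsilon,0]$. By stationarity,
\[
  \rho\,\mu([0,\varepsilon])\ge
  \EE\Big[\sup_{[-\varepsilon,0]}X;\,\mathcal E\Big].
\]
Subtract \eqref{eq:atom}, divide by $\varepsilon$ and let
$\varepsilon\downarrow0$. By \eqref{eq:mu}, the local equality in
\eqref{eq:local} and Fatou's lemma,
\begin{equation} \label{eq:density}
  \rho\,\varphi(0)/c\ge\EE[\xi X(0);\mathcal E].
\end{equation}

The function $p(x)=\EE[X(0)\1_{\mathcal E}\mid\xi=x]$ is non-decreasing and
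vanishes for $x\le0$. It equals one for $x\ge L/2$. It is smaller than one for
$x<L/2$, because then $Z(L)<Z(0)$ has positive conditional probability. So $p$
is not constant on $(0,\infty)$, and Chebyshev's covariance inequality for the
law of $\xi$ given $\xi>0$ is strict:
\[
  \EE[\xi X(0);\mathcal E]=\EE[\xi p(\xi)]
  >\EE[\xi\mid\xi>0]\;\EE p(\xi)=2\varphi(0)\,\EE[X(0);\mathcal E].
\]
By \eqref{eq:mu} and \eqref{eq:atom}, the right-hand side is at least
$\rho\,\varphi(0)/c$. This contradicts \eqref{eq:density}.
\end{proof}

\subsection{A mixed moving maxima process with many scales}
\label{subsec:scales}

\begin{proposition}
There is a stationary, sample-continuous mixed moving maxima process on $\RR$
with $\limsup_{R\to\infty}Q_{g^*}([0,R])/q([0,R])>1$.
\end{proposition}

\begin{proof}
Let $S,S_1,S_2,\ldots$ be independent Smith processes and
$\rho_S=\EE\sup_{[0,1]}1/S$. For $0<\delta<1$ put
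$\beta(y)=\min\{1,e^{(y-\delta)/2}\}$, $y\in[0,1]$. If the center $\xi$
belonging to $S$ is at least one, then $S(y)\ge S(0)e^{y/2}$ on $[0,1]$ by
\eqref{eq:local}. Therefore
\[
  \EE\sup_{[0,1]}\beta/S\le\rho_S-(1-e^{-\delta/2})\,\PP(\xi\ge1),
  \qquad\int_0^1\beta^{-1}=1+O(\delta^2).
\]
Fix $\delta$ so small that
$\rho'=\EE\sup_{[0,1]}(\beta/S)\cdot\int_0^1\beta^{-1}$ is smaller than
$\rho_S$.

Let $\varepsilon_k$ be proportional to $1/k!$ with
$\sum_{k\ge1}\varepsilon_k=1$. For a sequence $1=R_1<R_2<\ldots$ tending to
infinity, put
\[
  Z(y)=\max_{k\ge1}\,\varepsilon_kS_k(y/R_k).
\]
Then $c([0,r])=1+\vartheta r$ with
$\vartheta=\varphi(0)\sum_k\varepsilon_k/R_k$, and $Z$ is sample-continuous.
As for the Smith process, the envelope of $g^*$ is constant on every interval.

Consider the weight $b=\beta(\cdot/R_k)$ on $[0,R_k]$. Clearly,
$U(b)\le\varepsilon_k^{-1}\EE\sup_{[0,1]}\beta/S$. Splitting the interval into
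$n$ equal parts, and letting first $k$ and then $n$ tend to infinity, we get
$V(b)\le(1+o(1))\,\vartheta R_k\int_0^1\beta^{-1}$. Hence
$q([0,R_k])\le(1+o(1))\,\vartheta R_k\,\rho'/\varepsilon_k$. It remains to
choose the $R_k$ such that
$\liminf_k\varepsilon_k\,\rho([0,R_k])\ge\rho_S$.

By the second moment argument in the proof of Theorem~\ref{thm:stationary},
the infimum of $\max_{j<k}\varepsilon_jS_j(\cdot/R_j)$ over $[0,r]$ tends to
zero in probability as $r\to\infty$. Choose $R_k$ so large that, with
probability at least $1-1/k$, this process falls below $\varepsilon_k/k$ in
each of $k$ equal parts of $[0,R_k]$. The supremum over $[0,R_k]$ of the
components with $j>k$ is Fr\'echet distributed with scale at most
$(1+\varphi(0))\sum_{j>k}\varepsilon_j=o(\varepsilon_k)$. By the uniform
continuity of $S$ on $[0,1]$, it follows that
$\varepsilon_k^{-1}\inf_{[0,R_k]}Z-\inf_{[0,1]}S_k\to0$ in probability.
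Fatou's lemma completes the proof.
\end{proof}

\section{Comparison to other algorithms for Brown--Resnick processes}
\label{sec:BR}

So far we have counted spectral functions and ignored the cost of drawing one.
We now include this cost for Brown--Resnick processes \citep{KSH09}. Their
spectral functions are $f=\exp(B-\sigma^2/2)$, where $B$ is a centered,
sample-continuous Gaussian process with variance function $\sigma^2$ on a
compact metric space $T$. The usual unit of cost is one sample of $B$ on a set
$K\subset T$ of $N$ sites.

The algorithm of \citet{DM15} needs $N\rho(K)$ Gaussian vectors on average,
and that of \citet{DEO16} needs $N$. The best bound that we know is
$o(N^\varepsilon)$ for every $\varepsilon>0$, due to \citet{LBDM19}. The last
authors also ask how the cost of sampling $F^*$ exactly compares with the cost
of sampling $B$. The rejection sampler of \citet{dFD18} needs $N/c$ Gaussian
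vectors for this, a number that \citet{OSS19} reduce by optimizing over
mixtures of Gaussian proposals. We also use such a mixture, but choose its
components along a chaining tree.

\begin{theorem} \label{thm:BR}
There is a constant $C<\infty$, depending only on the law of $B$, such that
the following holds for every $N$ and every $K\subset T$ with $N$ points.
\begin{enumerate}
\item $Z|_K$ can be simulated exactly from an expected number of at most
$C\rho(T)$ samples of $B|_K$.
\item The normalized function $F^*/c$ on $K$ can be simulated exactly from an
expected number of at most $C$ samples of $B|_K$. The same holds for $W^\circ$
once $b^\circ$ is known.
\end{enumerate}
Apart from the one-time construction of a tree on $K$, each sample of $B|_K$
is accompanied by $O(N)$ further operations and covariance evaluations.
\end{theorem}

\begin{proof}
Equip $T$ with the pseudo-metric $(\EE(B(x)-B(y))^2)^{1/2}$. Since
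$\EE\sup_TB<\infty$, the majorizing measure theorem
\citep[Thm.~2.4.1]{talagrand14} provides increasingly fine partitions
$\mathcal A_0=\{T\},\mathcal A_1,\ldots$ of $T$ with
$|\mathcal A_j|\le2^{2^j}$ and
\[
  \Theta=\sup_{y\in T}\sum_{j\ge0}2^{j/2}\Delta_j(y)<\infty ,
\]
where $\Delta_j(y)$ is the diameter of the cell of $\mathcal A_j$ that
contains $y$. (For a H\"older continuous variogram on $[0,1]^d$, the dyadic
cubes of side $2^{-\lfloor2^j/d\rfloor}$ will do.) We identify sites of $K$ at
distance zero, and assume that at least two sites remain.

In each cell that meets $K$ choose a representative from $K$, keeping the
representative of the parent cell whenever it lies in the cell. Let $y_0$ be
the representative of $T$. The law of $Z$ depends only on the variogram
\citep{kabluchko11}, so we may replace $B$ by $B-B(y_0)$. As the diameters
tend to zero, every $y\in K\setminus\{y_0\}$ becomes a representative at a
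first level $j(y)\ge1$. Let $\pi(y)$ be the representative of its cell at
level $j(y)-1$, and put
\[
  a_y=\frac{2^{(j(y)-1)/2}\Delta_{j(y)-1}(y)}\Theta,\qquad
  \zeta_y=\frac{B(y)-B(\pi(y))}{a_y}.
\]
The variance $v_y$ of $\zeta_y$ satisfies $0<v_y\le2^{1-j(y)}\Theta^2$.

Along the path $y,\pi(y),\pi(\pi(y)),\ldots$ to $y_0$ the levels decrease
strictly, and each $x\ne y_0$ on the path lies in the same cell of
$\mathcal A_{j(x)-1}$ as $y$. Hence the numbers $a_x$ along the path sum to at
most one. Since $B(y)$ is the sum of the $a_x\zeta_x$ along the path, we
obtain
\[
  \max_KB\le\max\Big\{0,\ \max_{y\ne y_0}\zeta_y\Big\}.
\]
This is the argument behind Talagrand's convex hull form of his theorem.

Put $u=\max\{3\Theta,\Theta^2\}$ and $\lambda_y=u/v_y\ge1$. Then
\[
  \max_Kf\le\exp\big(\max_KB\big)\le
  G:=e^u\Big(1+\sum_{y\ne y_0}e^{\lambda_y(\zeta_y-u)}\Big).
\]
We have $\EE e^{\lambda_y(\zeta_y-u)}=e^{-u^2/(2v_y)}\le
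\exp(-\frac94\,2^{j(y)})$, and at most $2^{2^j}$ sites have level $j$.
Therefore
\[
  \EE G\le e^u\Big(1+\sum_{j\ge1}\big(2e^{-9/4}\big)^{2^j}\Big)\le2e^u=:C .
\]

The density $g=G/\EE G$ is admissible, its envelope is at most $C$, and it can
be evaluated in $O(N)$ operations. The law $gH$ is an explicit mixture. With
probability $e^u/\EE G$ the vector $B|_K$ is left unchanged, and with
probability $e^{u-u^2/(2v_y)}/\EE G$ it is shifted by
$\lambda_y\,{\rm Cov}(B(\cdot),\zeta_y)$. So each draw from $gH$ costs one
sample of $B|_K$ and $O(N)$ operations. Lemma~\ref{lem:cost} with $b\equiv C$
gives an exact simulation in $C\rho(K)\le C\rho(T)$ steps on average, which is
the first statement.

For the second, let $b=\1$ or $b=b^\circ$. In both cases $b\ge1$ and
$V(b)\ge1$, and so $\|f\|_b\le G$. Draw $f$ from $gH$ and accept it with
probability $\|f\|_b/G$. The accepted function has the law $g_bH$, and the
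overall acceptance probability is $V(b)/\EE G\ge1/C$. Return $f/\|f\|_b$.
\end{proof}

\section{Summary and Discussion} \label{sec:discussion}

The three questions of \citet{OSZ13} have the following answers. The
normalized spectral representation does not solve \eqref{eq:problem} in
general. The solution is unique, and it does not depend on the initial
representation. It is a weighted normalized representation, and it exists
under the same condition $c<\infty$ as the solution of the modified problem.
The unweighted normalization can be far from optimal, but for stationary
processes on convex domains it loses at most a factor that depends on the
dimension.

Some points remain open. The optimal weight is characterized by
\eqref{eq:dual} and \eqref{eq:criterion}, but we have no closed form for it,
even for the Smith process. We do not know the best constant in the first part
of Theorem~\ref{thm:stationary}. Our optimality statements concern
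representations by i.i.d.\ spectral functions, as in \eqref{eq:problem}, and
say nothing about algorithms that change the sampling distribution as they
run, such as that of \citet{DEO16}. Finally, Theorem~\ref{thm:BR} has the
optimal order in $N$, but its constant is large, and we have not examined
whether a tuned version is competitive in practice.

\end{document}
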